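\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\heat}{e^{t\Delta}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}

\begin{document}
\title[Minimal blow-up data without partial regularity]{Minimal $L^3$ blow-up data for the Navier--Stokes equations without partial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and \v{S}ver\'ak proved that if some data in $L^3(\R^3)$ lead to blow-up for the Navier--Stokes equations, then there are such data of least norm, and that these form a compact set up to translations and scalings. We derive this theorem from Kato's local theory, one global energy estimate and Clarkson's inequality. Suitable weak solutions, $\epsilon$-regularity and profile decompositions are not needed. The point is to stop each solution when $\sqrt t\,\|u(t)\|_{L^\infty}$ first reaches a fixed level, so that no singularity has to be followed through a limit.
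\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,\qquad u(\cdot,0)=u_0
\end{equation}
in $\R^3\times(0,\infty)$, with $u_0$ in the space $L^3_\sigma$ of divergence free fields in $L^3(\R^3)$. The transformations
\begin{equation}\label{eq:group}
(gu_0)(x)=\lambda u_0(\lambda(x-x_0)),\qquad \lambda>0,\quad x_0\in\R^3,
\end{equation}
form a group $G$ of isometries of $L^3_\sigma$. They act on solutions by sending $u(x,t)$ to $\lambda u(\lambda(x-x_0),\lambda^2t)$. By the work of Kato \cite{Kato}, each $u_0\in L^3_\sigma$ generates a mild solution on a maximal interval $[0,\Tm(u_0))$, and $\Tm(u_0)=\infty$ when $u_0$ is small. Suppose that $\Tm$ is finite for some data. Jia and \v{S}ver\'ak \cite{JS} showed that the least $L^3$-norm of such data is then attained, and that the set of minimizers is compact modulo $G$. Our purpose is to give a short proof of this result, which is Theorem \ref{thm:main} below.

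Two methods have been used for theorems of this kind. The first was introduced by Rusin and \v{S}ver\'ak \cite{RS} in $\dot H^{1/2}$ and is the method of \cite{JS}. One shows that blow-up produces a singular point, moves this point to $(x,t)=(0,1)$, and passes to the limit in a class of suitable weak solutions. Both the existence of the singular point and its survival in the limit depend on the $\epsilon$-regularity theory of \cite{CKN}, and therefore on local estimates for the energy and the pressure. Seregin and \v{S}ver\'ak \cite{SS} later found a more convenient class of weak solutions. Its extensions in \cite{BSS,AB} give the theorem again, in greater generality, but still by way of the persistence of singular points. The second method, that of Gallagher, Koch and Planchon \cite{GKP}, uses a profile decomposition of the data and of the corresponding solutions. It gives minimizers in $L^3$, with compactness in weaker Besov norms.

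We work instead with the $G$-invariant quantity
\begin{equation}\label{eq:N}
N(u_0)=\sup_{0<t<\Tm(u_0)}\sqrt t\,\|u(t)\|_{L^\infty(\R^3)},
\end{equation}
where $u$ is the mild solution. It is infinite exactly when $u$ blows up (Lemma \ref{lem:N}). The proof rests on the fact that a \emph{finite} lower bound for $N$ can be carried over to a weak limit.

\begin{lemma}\label{lem:key}
Let $0<M<\infty$, and let $u_0^k$ be a bounded sequence in $L^3_\sigma$ with $N(u_0^k)>M$ for all $k$. Then there are $g_k\in G$ such that a subsequence of $g_ku_0^k$ converges weakly in $L^3$ to some $v_0$ with $N(v_0)\ge M$.
\end{lemma}

To prove this we stop each solution when it first reaches the level $M$. Until then it is bounded by $M/\sqrt t$, so the Arzel\`a--Ascoli theorem provides all the compactness we need. The price is that the $g_k$ depend on $M$, and one cannot simply let $M\to\infty$. We get around this by applying the lemma twice. For a minimizing sequence, the first application gives a weak limit of almost full norm, so that by uniform convexity the remainder is small. The second application, at an arbitrarily high level, must then find the same limit again.

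Several of the ideas are borrowed. The energy estimate for $u-\heat u_0$ and the uniqueness argument in Section 2 are those of \cite{SS}, and are related to the splittings in \cite{Cal,JS}. Lemma \ref{lem:N} is a form of a theorem of Gallagher, Iftimie and Planchon \cite{GIP}. Rescaling at a near-maximum of $|u|$ and taking limits of bounded mild solutions is the procedure of \cite{KNSS}. Upgrading weak to strong convergence by minimality and convexity comes from \cite{RS,JS}. The general principle that almost minimal data are almost compact is familiar from concentration-compactness \cite{Lions} and induction on energy \cite{Bou}; see also \cite{KK}. Our contribution is the use of Lemma \ref{lem:key} at two finite levels in place of the analysis of singular points. Apart from linear estimates, the proof of the theorem quotes only the classical facts (M1)--(M3) of Section 3.

\medskip
\noindent
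\textbf{Notation:} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, with the Euclidean norm on vectors and matrices, and $Q_T=\R^3\times(0,T)$. We set $(a\otimes b)_{ij}=a_ib_j$, $(\dv F)_i=\partial_jF_{ij}$ and $F:\nabla z=F_{ij}\partial_jz_i$, with summation over repeated indices. The Helmholtz projection is $P$. Constants $C$ may vary from one occurrence to the next, and are absolute unless a dependence is indicated.

\section{$L^4$-solutions}

We begin with three standard linear facts. For a matrix field $F$ let
\[
(SF)(t)=\int_0^te^{(t-s)\Delta}P\dv F(s)\,ds .
\]

\smallskip
\noindent
(L1) For $u_0\in L^3$ one has $\|\heat u_0\|_p\le Ct^{-\frac12+\frac3{2p}}\|u_0\|_3$ when $3\le p\le\infty$, and $\|\heat u_0\|_3\to0$ as $t\to\infty$. Moreover $\|\heat u_0\|_{L^5(Q_\infty)}\le C\|u_0\|_3$; see \cite{Giga}.

\smallskip
\noindent
(L2) The operator $\heat P\dv$ is convolution with a kernel $K(\cdot,t)$ satisfying $|K(x,t)|\le C(|x|^2+t)^{-2}$; see \cite[Section 3]{KNSS}. In particular $K\in L^1(Q_T)$, and $S$ is bounded on $L^2(Q_T)$, for $T<\infty$.

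\smallskip
\noindent
(L3) If $T<\infty$ and $F\in L^2(Q_T)$, then $z=SF$ is divergence free, belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$ and vanishes at $t=0$. The function $\|z(t)\|_2^2$ is absolutely continuous, and
\[
\frac12\frac{d}{dt}\|z\|_2^2+\|\nabla z\|_2^2=-\int_{\R^3}F:\nabla z\,dx .
\]
This is the energy identity for the heat equation with source in $L^2(0,T;H^{-1})$.

\begin{definition}
Let $u_0\in L^3_\sigma$ and $T<\infty$. An \emph{$L^4$-solution} in $Q_T$ with data $u_0$ is a field $u\in L^4(Q_T)$ such that
\begin{equation}\label{eq:int}
u=\heat u_0-S(u\otimes u).
\end{equation}
\end{definition}

Such a field is divergence free, and (L3) applies to $u\otimes u$. The next lemma is the only energy estimate in the paper.

\begin{lemma}\label{lem:energy}
Let $u$ be an $L^4$-solution in $Q_T$ with data $u_0$. Let $F\in L^2(Q_T)$, and assume that $U=\heat u_0-SF$ belongs to $L^4(Q_T)\cap L^5(Q_T)$. Then $z=u-U$ satisfies, for $0\le t\le T$,
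\[
\|z(t)\|_2^2+\int_0^t\|\nabla z\|_2^2\,ds\le 2\exp\big(C\|U\|_{L^5(Q_T)}^5\big)\int_0^t\|U\otimes U-F\|_2^2\,ds .
\]
\end{lemma}

\begin{pf}
Put $R=U\otimes U-F$. Then
\[
z=-S(u\otimes u-F)=-S(z\otimes u+U\otimes z+R).
\]
For almost every $t$, the field $u(t)\in L^4$ is divergence free and $z(t)\in H^1$. Hence $\int (z\otimes u):\nabla z\,dx=\frac12\int u\cdot\nabla|z|^2\,dx=0$, by approximation of $z(t)$ in $H^1$ by test functions. Using (L3), the inequality $\|z\|_{10/3}\le C\|z\|_2^{2/5}\|\nabla z\|_2^{3/5}$ and Young's inequality, we get
\begin{align*}
\frac12\frac{d}{dt}\|z\|_2^2+\|\nabla z\|_2^2
&\le\big(\|U\|_5\|z\|_{10/3}+\|R\|_2\big)\|\nabla z\|_2\\
&\le\frac12\|\nabla z\|_2^2+C\|U\|_5^5\|z\|_2^2+\|R\|_2^2 .
\end{align*}
Since $z(0)=0$, Gronwall's inequality finishes the proof.
\end{pf}

\begin{corollary}\label{cor:energy}
Let $u$ be an $L^4$-solution in $Q_T$ with data $u_0$, where $\|u_0\|_3\le\rho$.

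\smallskip
\noindent
{\rm i)} The field $w=u-\heat u_0$ satisfies, for $0\le t\le T$,
\begin{equation}\label{eq:w}
\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds\le C(\rho)\int_0^t\|e^{s\Delta}u_0\|_4^4\,ds\le C(\rho)\sqrt t .
\end{equation}

\noindent
{\rm ii)} If an $L^4$-solution $U$ with the same data belongs to $L^5(Q_T)$, then $u=U$.
\end{corollary}

\begin{pf}
For i), take $F=0$ in Lemma \ref{lem:energy} and use (L1). For ii), take $F=U\otimes U$.
\end{pf}

\section{Mild solutions and the quantity $N$}

We use the following parts of the classical local theory. See \cite{Kato,Giga} and the book \cite{LR}; uniqueness in the whole class $C([0,T];L^3)$ is due to \cite{FLT}.

\smallskip
\noindent
(M1) For $u_0\in L^3_\sigma$, equation \eqref{eq:int} has a unique maximal solution $u\in C([0,\Tm(u_0));L^3_\sigma)$, called the mild solution. For $T<\Tm(u_0)$ it belongs to $L^5(Q_T)$, and $t\mapsto\sqrt t\,u(t)$ is a continuous map from $[0,T]$ to the space of bounded continuous fields, with value $0$ at $t=0$.

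\smallskip
\noindent
(M2) There is $\epsilon_0>0$ such that $\|u_0\|_3<\epsilon_0$ implies $\Tm(u_0)=\infty$ and $N(u_0)\le1$.

\smallskip
\noindent
(M3) If $\Tm(u_0)<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\to\Tm(u_0)$. (The reason is that for data in $L^3_\sigma\cap L^\infty$ the Picard iteration converges on a time interval of length $c\|u_0\|_\infty^{-2}$.)

\smallskip
By (M1) we have $\|u(t)\|_4^4\le\|u(t)\|_3^3\|u(t)\|_\infty=O(t^{-1/2})$ on $(0,T]$. Thus the mild solution is an $L^4$-solution in $Q_T$ for every $T<\Tm(u_0)$.

\begin{lemma}\label{lem:N}
For $u_0\in L^3_\sigma$, we have $N(u_0)=\infty$ if and only if $\Tm(u_0)<\infty$.
\end{lemma}

\begin{pf}
If $\Tm(u_0)<\infty$, then $N(u_0)=\infty$ by (M3). Suppose that $\Tm(u_0)=\infty$. By (L1),
\[
\|e^{s\Delta}u_0\|_4^4\le Cs^{-1/2}\|e^{s\Delta/2}u_0\|_3^4=o(s^{-1/2})\qquad\text{as }s\to\infty,
\]
so the middle term of \eqref{eq:w} is $o(\sqrt t)$. It follows that
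\[
\int_0^t\|w\|_3^4\,ds\le C\sup_{s\le t}\|w(s)\|_2^2\int_0^t\|\nabla w\|_2^2\,ds=o(t)\qquad\text{as }t\to\infty .
\]
Hence $\liminf_{t\to\infty}\|w(t)\|_3=0$. Since $\|\heat u_0\|_3\to0$, there is $T>0$ with $\|u(T)\|_3<\epsilon_0$. By (M2), $\|u(t)\|_\infty\le(t-T)^{-1/2}\le\sqrt{2/t}$ for $t\ge2T$. On $(0,2T]$ the function $\sqrt t\,\|u(t)\|_\infty$ is bounded by (M1). So $N(u_0)<\infty$.
\end{pf}

We can now prove the lemma stated in the introduction.

\begin{pf}[Proof of Lemma \ref{lem:key}]
Let $u^k$ be the mild solution with data $u_0^k$, and let $\rho=\sup_k\|u_0^k\|_3$. By (M1) there is a first time $t_k\in(0,\Tm(u_0^k))$ at which $\sqrt t\,\|u^k(t)\|_\infty=M$. We rescale so that $t_k=1$, and translate so that $|u^k(0,1)|\ge M-1/k$. This defines $g_k$, and we keep the notation $u_0^k$, $u^k$ for the transformed fields. Thus $\Tm(u_0^k)>1$ and
\begin{equation}\label{eq:stopped}
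\|u^k(t)\|_\infty\le M/\sqrt t\quad\text{for }0<t\le1,\qquad |u^k(0,1)|\to M .
\end{equation}
Passing to a subsequence, we may assume that $u_0^k\wto v_0$ in $L^3_\sigma$.

First, the $u^k$ are bounded in $L^4(Q_1)$. Indeed, by \eqref{eq:w}, \eqref{eq:stopped} and (L1), the field $w^k=u^k-\heat u_0^k$ satisfies
\[
\|w^k(t)\|_4^4\le\|w^k(t)\|_2^2\,\|w^k(t)\|_\infty^2\le C(\rho,M)\,t^{-1/2},
\]
and $\|\heat u_0^k\|_4^4$ obeys the same bound.

Second, the $u^k$ are equicontinuous on $\R^3\times[2\tau,1]$ for each $\tau\in(0,\frac12)$. On this set
\[
u^k=e^{(t-\tau)\Delta}u^k(\tau)-\big(K\mathbf 1_{Q_1}\big)*\big(\mathbf 1_{Q_1\setminus Q_\tau}\,u^k\otimes u^k\big),
\]
where $*$ is convolution in space and time. By \eqref{eq:stopped}, the first term has derivatives in $(x,t)$ bounded independently of $k$. The second is the convolution of a fixed function in $L^1(\R^4)$ with functions bounded by $M^2/\tau$. It is equicontinuous because translation is continuous in $L^1$.

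By the Arzel\`a--Ascoli theorem, a further subsequence of $u^k$ converges locally uniformly in $\R^3\times(0,1]$ to a continuous field $v$, and $|v(0,1)|=M$. The $L^4$ bound gives $v\in L^4(Q_1)$ and $u^k\otimes u^k\wto v\otimes v$ in $L^2(Q_1)$. The linear maps $u_0\mapsto\heat u_0$ from $L^3$ to $L^4(Q_1)$ and $S$ on $L^2(Q_1)$ are bounded, hence weakly continuous. We may therefore pass to the limit in \eqref{eq:int}, and $v$ is an $L^4$-solution in $Q_1$ with data $v_0$.

If $\Tm(v_0)\le1$, then $N(v_0)=\infty$ by (M3). Otherwise the mild solution with data $v_0$ lies in $L^5(Q_1)$, and it equals $v$ by Corollary \ref{cor:energy} ii). Both fields are continuous up to $t=1$, so $N(v_0)\ge|v(0,1)|=M$.
\end{pf}

\section{The main theorem}

Let $\rmax$ be the supremum of those $\rho$ for which $\Tm(u_0)=\infty$ whenever $u_0\in L^3_\sigma$ and $\|u_0\|_3<\rho$. Equivalently,
\[
\rmax=\inf\{\|u_0\|_3:\ u_0\in L^3_\sigma,\ \Tm(u_0)<\infty\},
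\]
with $\inf\emptyset=\infty$. The set of minimal blow-up data is
\[
\mathcal M=\{u_0\in L^3_\sigma:\ \Tm(u_0)<\infty,\ \|u_0\|_3=\rmax\}.
\]

\begin{theorem}[Jia--\v{S}ver\'ak \cite{JS}]\label{thm:main}
If $\rmax<\infty$, then $\mathcal M\neq\emptyset$. Furthermore, given any sequence $u_0^k\in\mathcal M$, one can choose $\lambda_k>0$ and $x_k\in\R^3$ so that a subsequence of $\lambda_ku_0^k(\lambda_k(x-x_k))$ converges strongly in $L^3(\R^3)$ to an element of $\mathcal M$.
\end{theorem}

\begin{pf}
Define
\[
r(M)=\inf\{\|u_0\|_3:\ u_0\in L^3_\sigma,\ N(u_0)\ge M\},\qquad \rho_*=\lim_{M\to\infty}r(M).
\]
The function $r$ is nondecreasing, and $\rho_*\le\rmax$ by Lemma \ref{lem:N}. In what follows we use only that $\rho_*<\infty$. Let $u_0^k\in L^3_\sigma$ be any sequence with
\begin{equation}\label{eq:min}
N(u_0^k)\to\infty,\qquad\|u_0^k\|_3\to\rho_* .
\end{equation}
Such sequences exist: take $N(u_0^k)\ge k$ and $\|u_0^k\|_3\le r(k)+1/k$. Property \eqref{eq:min} is preserved when we pass to subsequences or apply elements of $G$ to the terms. For every finite $M$, Lemma \ref{lem:key} applies to the sequence once finitely many terms are discarded.

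\smallskip
\emph{Step 1: a weak limit with small remainder.} Fix $M_0$ so large that $4(\rho_*^3-r(M_0)^3)<\epsilon_0^3$. By Lemma \ref{lem:key} we may assume that $u_0^k\wto u_0$ with $N(u_0)\ge M_0$, and hence $\|u_0\|_3\ge r(M_0)$. For $a,b\in\R^3$ we have Clarkson's inequality
\[
|a-b|^3+|a+b|^3\le\big(2|a|^2+2|b|^2\big)^{3/2}\le4|a|^3+4|b|^3 .
\]
We integrate it with $a=u_0^k$ and $b=u_0$. Since $\liminf\|u_0^k+u_0\|_3\ge2\|u_0\|_3$ by weak convergence, we obtain
\begin{equation}\label{eq:rem}
\limsup_{k\to\infty}\|u_0^k-u_0\|_3^3\le4\big(\rho_*^3-\|u_0\|_3^3\big)<\epsilon_0^3 .
\end{equation}

\smallskip
\emph{Step 2: the limit blows up.} Let $M>1$ be arbitrary, and apply Lemma \ref{lem:key} to the sequence of Step 1. Along a subsequence, $g_ku_0^k\wto v_0$ for some $g_k\in G$ and some $v_0$ with $N(v_0)\ge M$. By (M2), $\|v_0\|_3\ge\epsilon_0$.

Suppose that the parameters $(\lambda,x_0)$ of $g_k$ in \eqref{eq:group} leave every compact subset of $(0,\infty)\times\R^3$. Then $g_kf\wto0$ for every $f\in L^3$. By density it suffices to check this for $f\in C_c$, tested against $\varphi\in C_c$. In that case $|\int gf\cdot\varphi\,dx|\le C(f,\varphi)\min(\lambda,\lambda^{-2})$, and the integral vanishes if $\lambda$ is bounded below and $|x_0|$ is large. Taking $f=u_0$ we get $g_k(u_0^k-u_0)\wto v_0$. Then \eqref{eq:rem} gives $\|v_0\|_3<\epsilon_0$, a contradiction.

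So along a further subsequence the parameters of $g_k$ converge to those of some $g\in G$. A change of variables in $\int g_ku_0^k\cdot\varphi\,dx$ shows that $v_0=gu_0$. Therefore $N(u_0)=N(v_0)\ge M$. As $u_0$ does not depend on $M$, we conclude that $N(u_0)=\infty$. By Lemma \ref{lem:N}, $\Tm(u_0)<\infty$.

\smallskip
\emph{Step 3: conclusion.} By Step 2 and weak lower semicontinuity of the norm,
\[
\rmax\le\|u_0\|_3\le\rho_*\le\rmax .
\]
Thus $\rho_*=\rmax$ and $u_0\in\mathcal M$, and the first inequality in \eqref{eq:rem} shows that $u_0^k\to u_0$ strongly in $L^3$. In particular $\mathcal M$ is nonempty. Finally, since $\rho_*=\rmax$ and $N=\infty$ on $\mathcal M$, every sequence in $\mathcal M$ satisfies \eqref{eq:min}. The argument above applies to it and gives the compactness statement.
\end{pf}

The proof also gives a priori bounds below the threshold. For $\rmax=\infty$ these are stated in \cite[Corollary 4.1]{JS}.

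\begin{corollary}
Let $\rho<\rmax\le\infty$. For each integer $l\ge0$ there is a constant $C(l,\rho)$ such that every mild solution with $\|u_0\|_3\le\rho$ satisfies
\[
\|\nabla^lu(t)\|_\infty\le C(l,\rho)\,t^{-(l+1)/2}\qquad\text{for all }t>0 .
\]
\end{corollary}

\begin{pf}
We showed that $\rho_*=\rmax$ if $\rho_*<\infty$, and the same is trivially true if $\rho_*=\infty$. Hence $r(M)>\rho$ for some $M=M(\rho)$, which means that $N(u_0)<M$ whenever $\|u_0\|_3\le\rho$. This is the case $l=0$. For $l\ge1$ we may take $t=1$ by scaling. By \cite[Proposition 4.1]{KNSS}, a bounded mild solution with $\|u(s)\|_\infty\le A$ satisfies $\|\nabla^lu(s+\tau)\|_\infty\le C_lA\tau^{-l/2}$ for $0<\tau\le c_lA^{-2}$. We apply this with $A=\sqrt2M$, $\tau=\min(\frac12,c_lA^{-2})$ and $s=1-\tau$.
\end{pf}

\end{document}
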